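\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Lens space surgeries and genera of knots]
{A short proof of the Goda--Teragaito bound for lens space surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goda and Teragaito proved that a slope $r$ which produces a lens space from a
hyperbolic knot of genus $g$ in the $3$-sphere satisfies $|r|\le 12g-7$.
We give a short proof of their theorem, and obtain $|r|\le 8g$ along the way.
Once the dual knot is in thin position, the argument consists of two Euler
characteristic counts and one product of parabolic M\"obius transformations.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem on Dehn surgery is to decide when a knot in $S^3$ can produce
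a lens space. The answer is known for torus knots \cite{Mo} and for satellite
knots \cite{BL,Wa,Wu}. Hyperbolic knots can also do so, as the
$(-2,3,7)$-pretzel knot shows \cite{FS}, and for them the slope is constrained
by the genus.

For a knot $K$ with exterior $E(K)$ and a slope $r\in\mathbb{Q}$, we write
$K(r)=E(K)\cup V$ for the result of $r$-surgery, where $V$ is the attached
solid torus. The purpose of this paper is to give a simple proof of the
following theorem.

\begin{theorem}[Goda--Teragaito \cite{GT}]
Suppose that $r$-surgery on a hyperbolic knot $K\subset S^3$ of genus $g$
produces a lens space. Then $|r|\le 12g-7$.
\end{theorem}

By the Cyclic Surgery Theorem \cite{CGLS}, $r$ is an integer, so this is also
a bound on the order of $\pi_1K(r)$. Our argument does not use integrality,
and it proves a little more.

\begin{theorem}
Under the same hypotheses, $|r|\le 8g$. If $g=1$, then $|r|\le 5$.
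\end{theorem}

The proof in \cite{GT} is an analysis of Scharlemann cycles. It treats
separately the case where the core of $V$ meets a Heegaard torus twice, and it
appeals to a bound for surgeries which create Klein bottles. Sharper estimates
have since been obtained by deeper methods. Rasmussen \cite{Ra} proved
$|r|\le 4g+3$ by Heegaard Floer homology, and Baker \cite{Ba} showed, by a long
combinatorial argument, that $K$ is a Berge knot if $|r|\ge 4g-1$. Schmalian
and Sivek \cite{SS} give a quick deduction of $|r|\le 4g-1$ from the theory of
essential laminations \cite{GO} and the Floer-theoretic theorem that $K$ is
fibered \cite{OS,Gh,Ni}. From estimates of lengths on the cusp, Ichihara
\cite{Ic} obtained $|r|\le 3\cdot 2^{7/4}g$, which gives Theorem 1.1 when
$g\ge4$. Thus our contribution is the proof, not the constant. We do not
reprove the separate result of \cite{GT} that hyperbolic knots of genus one
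have no lens space surgery at all.

We follow \cite{GT} in intersecting a minimal genus Seifert surface with a
Heegaard torus by means of Gabai's thin position. Apart from this, only
textbook facts on surfaces and hyperbolic manifolds are needed. Our point of
departure is to count bigons in the torus, rather than in the Seifert surface,
and to lift them to $\mathbb{H}^3$. Each corner of a bigon must pass at least
one corner of a triangulation of the Seifert surface. It cannot pass exactly
one too often, for otherwise the knot group would have torsion. Counting faces
in this way is standard in the theory of intersection graphs \cite{GLi,Go},
and the use of parabolic translations of horoballs is in the spirit of Adams
\cite{Ad}.

Section 2 fixes the notation and collects four lemmas. In Section 3 we prove
$|r|\le 8g$, which gives Theorem 1.1 for $g\ge2$. Genus one is treated in
Section 4.

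\section{Preliminaries}

Let $K$ be a hyperbolic knot of genus $g$ such that $K(r)$ is a lens space.
There is nothing to prove if $|r|\le1$. After taking a mirror image, we may
therefore assume that $r=p/q>1$, where $p$ and $q$ are coprime positive
integers. Put $E=E(K)$, and let $K^*$ be the core of $V$. Let $S\subset E$ be
an oriented Seifert surface of genus $g$. It is incompressible and
boundary-incompressible. Let $\widehat T$ be a Heegaard torus of $K(r)$.

The knot $K^*$ cannot be isotoped into $\widehat T$. Indeed, if it were an
inessential curve there, then $\partial E$ would be compressible. If it were
essential, then $E$ would be a union of two solid tori along an annulus whose
core is essential in $\partial E$, and this core would be a non-trivial central
element of $\pi_1E$. Both are impossible, since $K$ is hyperbolic.

Hence the standard thin position lemma applies. It is due to Gabai \cite{Ga};
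see \cite[Section 2]{Go} for general Heegaard surfaces, and
\cite[Section 2.3]{Ba} for lens spaces.

\begin{lemma}[Gabai]
Suppose that $K^*$ cannot be isotoped into $\widehat T$. Then, after isotopies,
$\widehat T$ meets $V$ in $t>0$ meridian disks, the punctured torus
$T=\widehat T\cap E$ is transverse to $S$, each component of $\partial T$ meets
$\partial S$ in exactly $p$ points, and all arcs of $S\cap T$ are essential in
both surfaces.
\end{lemma}

Circles of $S\cap T$ will be ignored throughout. Put
\[
n=pt,\qquad s=qt,
\]
so that $r=n/s$ and $s<n$. Choose coordinates
$\partial E=(\mathbb{R}/n\mathbb{Z})\times(\mathbb{R}/\mathbb{Z})$ in which the
oriented curve $\partial S$ is $(\mathbb{R}/n\mathbb{Z})\times\{0\}$, the
vertical circles are meridians, and $\partial T$ consists of the lines of
direction $(s,1)$ through the integer points of $\partial S$. The $n$ integer
points are the endpoints of the $n/2$ arcs of $S\cap T$.

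These points divide $\partial T$ into $n$ segments, called \textit{corners}.
For each integer point $x$, one corner leaves $x$ on the positive side of $S$
and arrives at $x+s$ on the negative side. We call the interval
$[x,x+s]\subset\partial S$ the \textit{window\/} of this corner. A corner
followed by the reverse of its window is a meridian.

Cut $T$ along the arcs of $S\cap T$, and call the components \textit{faces}.
The boundary of a face consists alternately of corners and of \textit{sides},
which are copies of arcs. Along each side, the face lies locally on the positive
or on the negative side of $S$, and this sign changes at every corner.
Consequently a disk face has an even number of corners. If it has two, it is a
\textit{bigon}. If the positive side of a bigon joins $x$ to $y$, then its
negative side joins $x+s$ to $y+s$. Let $b$ be the number of bigons.

\begin{lemma}
There are at least $n/2-t$ disk faces, and $2b\ge (p-4)t$.
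\end{lemma}

\begin{proof}
The Euler characteristics of the faces add up to $\chi(T)+n/2=n/2-t$, so the
number $d$ of disk faces is at least $n/2-t$. Counting corners gives
$n\ge 2b+4(d-b)$. Hence $2b\ge 4d-n\ge n-4t$.
\end{proof}

The hyperbolic structure identifies $\Gamma=\pi_1E$ with a torsion-free
subgroup of $PSL(2,\mathbb{C})$, and the universal cover of $E$ with
$\mathbb{H}^3$ minus disjoint open horoballs. We denote a boundary horosphere
and its center in $\mathbb{C}\cup\{\infty\}$ by the same letter. A non-trivial
element of $\Gamma$ which preserves a boundary horosphere $A$ is parabolic, and
$A$ is its only fixed point.

\begin{lemma}
A lift of an essential arc of $S$ joins two distinct horospheres.
\end{lemma}

\begin{proof}
Otherwise the arc $a$ is homotopic into $\partial E$, relative to its
endpoints. Close it up by a path in $\partial S$. The resulting loop is
peripheral and has linking number zero with $K$, so it is a power of
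$\partial S$ in $\pi_1E$. Since $\pi_1S\to\pi_1E$ is injective, the same is true
in $\pi_1S$. Thus $a$ is inessential in $S$.
\end{proof}

The last lemma is the classical computation with two generators of the modular
group.

\begin{lemma}
Let $A,B,C\in\mathbb{C}\cup\{\infty\}$ be distinct. Then $\Gamma$ cannot contain
parabolic elements $\alpha$ and $\beta$ such that
\[
\alpha(A)=A,\quad \alpha(B)=C,\qquad \beta(B)=B,\quad \beta(C)=A.
\]
\end{lemma}

\begin{proof}
Normalize so that $(A,B,C)=(\infty,0,1)$. Then $\alpha(z)=z+1$ and
$\beta(z)=z/(1-z)$. Hence $\alpha\beta(z)=1/(1-z)$, which has order three.
\end{proof}

\section{The generic case}

To the arcs of $S\cap T$, add further disjoint essential arcs in $S$ until every
complementary piece is a disk with two or three arcs in its boundary. We call
these pieces \textit{rectangles\/} and \textit{hexagons}, respectively. Since
$\chi(S)=1-2g$, there are $4g-2$ hexagons.

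Each hexagon meets $\partial S$ in three intervals, which we call its
\textit{gaps}. No integer point is interior to a gap. Therefore a window
contains every gap whose interior it meets, and \textit{each gap lies in exactly
$s$ of the $n$ windows}.

A \textit{bigon window\/} is the window of a corner of a bigon. There are $2b$
of them. We say that a gap is \textit{marked\/} if it is the only gap in some
bigon window.

\begin{lemma}
Every bigon window contains a gap, and every hexagon has at most one marked gap.
\end{lemma}

\begin{proof}
Let $W=[x,x+s]$ be the window of a corner $c$ of a bigon. Lift $W$ to a path
$\widetilde W$ on a horosphere $A$. Lift the arcs of $S\cap T$ at $x$ and at
$x+s$ so that they start at the initial and terminal points of $\widetilde W$.
Let $B$ and $C$, respectively, be the horospheres on which they end. Both differ
from $A$ by Lemma 2.3.

Now lift the bigon so that the lift $\tilde c$ of $c$ has the same initial point
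as $\widetilde W$. The other corner lifts into a single horosphere, so both
sides of the lifted bigon end on $B$. Since $c$ and $W$ differ by a meridian,
the terminal points of $\tilde c$ and $\widetilde W$ are distinct lifts of $x+s$
to $A$. The element $\alpha\in\Gamma$ which takes the first to the second is thus
a parabolic fixing $A$. It takes the negative side of the lifted bigon to the
arc which starts at the terminal point of $\widetilde W$. Hence
\[
\alpha(B)=C,
\]
and in particular $B\ne C$.

Next, lift along $\widetilde W$ the rectangles and hexagons which are adjacent
to $W$. The two arcs of a lifted rectangle join the same pair of horospheres.
So, as we move along $\widetilde W$, the horosphere at the far end of the arcs
can change only when we cross a gap. Since $B\ne C$, the window $W$ contains a
gap. This is the first assertion.

The gaps of a lifted hexagon lie on three horospheres, which we call its
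vertices. They are distinct by Lemma 2.3, and are cyclically ordered by the
orientation of $S$. If $W$ contains just one gap, then the corresponding lifted
hexagon has vertices $B,A,C$, in this order. Thus, at the vertex of a marked
gap, \textit{some parabolic element of $\Gamma$ fixes that vertex and takes the
preceding vertex to the following one}. By conjugation, this holds in every lift
of the hexagon.

Suppose that a hexagon has two marked gaps. Name the vertices of a lift
$B,A,C$ in cyclic order, so that the marked gaps are at $B$ and $A$. Then one
parabolic fixes $A$ and takes $B$ to $C$, and another fixes $B$ and takes $C$ to
$A$. This contradicts Lemma 2.4.
\end{proof}

\begin{proposition}
We have $r\le 8g$.
\end{proposition}

\begin{proof}
Give weight $2$ to each marked gap and weight $1$ to every other gap. By Lemma
3.1, the gaps in a bigon window have total weight at least $2$, and the gaps of
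a hexagon have total weight at most $4$. Each gap lies in $s$ windows. Summing
over the $2b$ bigon windows and using Lemma 2.2, we obtain
\[
2(p-4)t\le 2\cdot 2b\le 4(4g-2)s.
\]
Since $s=qt$, this says that $r\le 8g-4+4/q\le 8g$.
\end{proof}

\section{Genus one case}

Assume now that $g=1$. Then there are two hexagons, and the arcs used in Section
3 form three families of parallel arcs. Removing the interiors of the six gaps
from $\partial S$ leaves six intervals $I_1,\dots,I_6$ in cyclic order, some of
which may be points. Their indices are read modulo $6$. The arcs of the $j$-th
family join $I_j$ to $I_{j+3}$, and they meet these two intervals in opposite
orders because $S$ is orientable. Let $w_j=w_{j+3}\ge0$ be the number of integer
points in $I_j$. Then $w_1+w_2+w_3=n/2$.

\begin{lemma}
Suppose that $r>4$. If the positive side of a bigon joins $I_j$ to $I_{j+3}$,
then each of its two windows contains exactly one gap, and $w_j+w_{j+1}=2s$.
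\end{lemma}

\begin{proof}
We may take $j=1$. Let the positive side join $x\in I_1$ to $y\in I_4$, and let
$[x,x+s]$ contain $\ell$ gaps. By Lemma 3.1, $1\le\ell\le6$. We have
$x+s\in I_{\ell+1}$. Since the negative side joins $x+s$ to $y+s$, we also have
$y+s\in I_{\ell+4}$. Hence $[y,y+s]$ contains $\ell$ gaps as well.

Count the integer points of $(x,x+s]$ and of $(y,y+s]$. Since the orders are
opposite, the points after $x$ in $I_1$ and those after $y$ in $I_4$ number
$w_1-1$ together. Likewise, the points up to and including $x+s$ in
$I_{\ell+1}$ and $y+s$ in $I_{\ell+4}$ number $w_{\ell+1}+1$ together. Therefore
\[
2s=w_1+2(w_2+\dots+w_\ell)+w_{\ell+1}.
\]
If $\ell\ge2$, then $2s\ge w_1+w_2+w_3=n/2$, that is, $r\le4$. So $\ell=1$ and
$2s=w_1+w_2$.
\end{proof}

\begin{proposition}
If $g=1$, then $r\le5$.
\end{proposition}

\begin{proof}
Suppose that $r>5$. By Lemma 2.2 there is a bigon, and we may assume that its
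positive side joins $I_1$ to $I_4$. By Lemma 4.1, $w_1+w_2=2s$, and the gaps
which follow $I_1$ and $I_4$ are marked. There are only two hexagons, so no other
gap is marked, by Lemma 3.1. Applying Lemma 4.1 again, we see that every bigon
has its positive side in the first family and its negative side in the second.
A bigon is determined by its positive side, and also by its negative side. Hence
\begin{equation}
(p-4)t\le 2b\le 2\min(w_1,w_2)\le 2s=2qt.
\end{equation}
Thus $5q<p\le 2q+4$, which forces $q=1$ and $p=6$. Equality then holds throughout
(4.1). So $b=s=w_1=w_2=t$, and also $w_3=3t-2t=t$.

It follows that translation by $s$ takes the $k$-th integer point of $I_j$ to
the $k$-th integer point of $I_{j+1}$, for all $j$ and $k$. Consequently,
whenever an arc of $S\cap T$ joins $x$ to $y$, another joins $x+s$ to $y+s$. This
means that each boundary component of each face closes up after two corners.
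Every disk face is therefore a bigon, and Lemma 2.2 gives $b\ge n/2-t=2t$. This
contradicts $b=t$.
\end{proof}

\bigskip
\noindent
\textit{Proof of Theorems 1.1 and 1.2.}
Propositions 3.2 and 4.2 prove Theorem 1.2. Theorem 1.1 follows, because
$8g\le 12g-7$ for $g\ge2$, and $12g-7=5$ for $g=1$.
\hfill\qedsymbol

\end{document}
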